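# Stochastic liquidity under long-memory price impact: invariance, the critical horizon and optimal trade execution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study order book models in which liquidity is stochastic and price impact decays slowly, for instance as a power law. Suppose that the decay kernel is not integrable and that liquidity is stationary or seasonal. We prove that absence of price manipulation then forces an invariance property of the entire impact function. For completely monotone kernels this property is also sufficient. In particular, the usual specification with a random price impact coefficient admits manipulation as soon as the coefficient fluctuates, and neither a spread nor temporary impact prevents this. For linear impact with kernel proportional to $t^{\beta-1}$, fluctuations of size $\varepsilon$ lead to manipulation beyond a critical horizon of order $\varepsilon^{-2/\beta}$. Below the critical horizon the execution problem has a unique solution, which is characterized by a martingale condition. In contrast to the case of exponential decay, the optimal strategy is absolutely continuous.

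## 1 Introduction

The cost of a trade depends on how liquid the market happens to be, and the trace that the trade leaves in the price fades slowly. These two facts have been modelled in separate strands of the literature. Both strands start from a price deviation of the form

$$D_t=\int_0^t G(t-s)\,\gamma_s\,dX_s, \tag{1}$$

where $X$ is the trader's position, $\gamma$ is the price impact process and $G$ is the decay kernel.

The first strand extends Obizhaeva and Wang [18]. It keeps the decay exponential and lets $\gamma$ vary, either deterministically [6, 10] or randomly [3, 4, 5, 11]. Ackermann, Kruse and Urusov [3] solve the execution problem by means of a quadratic BSDE, under a pointwise inequality between resilience and the coefficients of $\gamma$. Their optimal strategies contain block trades and can have infinite variation.

The second strand [1, 2, 12, 13, 17] treats the empirically observed kernels $G(t)\approx t^{\beta-1}$ with $0<\beta<1$, see [8], but keeps liquidity deterministic.

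In this article we combine the two. Writing $dX_t=v_t\,dt$, we consider the more general model

$$J_t=\int_0^tG(t-s)\,\gamma_sv_s\,ds,\qquad D_t=\Phi_t(J_t), \tag{2}$$

in which the impact function $\Phi_t$ is random and may be nonlinear. We ask which of these models are free of price manipulation in the sense of Huberman and Stanzl [15], and how one should trade in them. The answers are as follows.

- If $\int_0^\infty G=\infty$ and liquidity is stationary or seasonal, then absence of manipulation forces $\Phi_t=\gamma_tf$ for a function $f$ that does not depend on time. For completely monotone $G$ the converse holds as well (Theorem 3.1).
- Consequently, for completely monotone $G$, model (1) can accommodate stationary or seasonal fluctuations of $\gamma$ if and only if $G$ is integrable (Corollary 3.3). With a power-law kernel it cannot, even if a spread and temporary impact are added.
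- For power-law decay, fluctuations of size $\varepsilon$ produce manipulation beyond a critical horizon of exact order $\varepsilon^{-2/\beta}$ (Theorem 3.4).
- Below the critical horizon there is a unique optimal execution strategy, and it is absolutely continuous. Above that horizon the minimal costs equal $-\infty$ (Theorem 3.5).

The mechanism behind the first statement is the following. Under long memory, an arbitrarily small sustained flow keeps the price displaced by a given amount. Meanwhile the trader can sell when the book is deep and buy when it is thin, in such a way that $\int\gamma_sv_s\,ds$ stays bounded. These trades hardly move the price, but they dispose of shares at a positive rate and at the displaced price.

We now relate our results to the closest earlier work.

- Restrictions on time-dependent liquidity are derived in [15] for permanent impact, in [6, 10] for exponential decay, and in [19] for deterministic permanent and temporary impact.
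- Lee [17] classifies nonlinear models with general kernels and constant liquidity, and treats time-dependent coefficients for first-order (exponential) memory. He shows that a monotone impact function applied after a completely monotone kernel excludes manipulation. Part (ii) of Theorem 3.1 reduces pathwise to this fact, which rests on the theory of completely positive kernels [9]. Closing a position by a long slow block is also taken from [17]. Lee, too, combines an oscillating flow with a slow one. His oscillation exploits a nonlinearity in the trading rate, whereas ours exploits fluctuating liquidity and long memory.
- For constant $\gamma$, our martingale condition is the Fredholm equation of Gatheral, Schied and Slynko [13]. The papers [1, 2] derive stochastic Fredholm equations for deterministic kernels, with temporary impact and a terminal penalty. Here the kernel is random, there is no regularizing term, and the position must be closed almost surely.

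To our knowledge, the necessity of invariance, the order of the critical horizon and the solution of the execution problem are new.

Section 2 sets up the model and Section 3 states the results. Section 4 contains examples, and the proofs are collected in Section 5.

## 2 Problem formulation

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},P)$ be a filtered probability space satisfying the usual conditions, and write $E_t=E[\,\cdot\,|\mathcal F_t]$. All processes are progressively measurable. A process is *constant in time* if almost every path agrees Lebesgue-a.e. with a constant, which may be random.

The *decay kernel* $G\colon(0,\infty)\to[0,\infty)$ is nonincreasing, locally integrable and not identically zero, and $G(\infty)=0$. We set $\bar G(t)=\int_0^tG(s)\,ds$ and say that $G$ has *long memory* if $\bar G(\infty)=\infty$.

The *price impact process* $\gamma$ is strictly positive. The *impact function* $j\mapsto\Phi_t(j)$ is continuous and nondecreasing with $\Phi_t(0)=0$, and $\Phi(j)$ is a process for each $j$. We use the following conditions.

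**(C$_{\rm mod}$)** There are a process $\Xi\ge0$ and a continuous concave nondecreasing function $\varpi$ with $\varpi(0)=0$ such that $|\Phi_t(j)-\Phi_t(j')|\le\Xi_t\,\varpi(|j-j'|)$ and $\sup_tE[\Xi_t^2+\gamma_t^2+\gamma_t^{-2}]<\infty$.

**(C$_{\rm stat}$)** The pair $(\gamma_{t+1},\Phi_{t+1})_{t\ge0}$ has the same law as $(\gamma_t,\Phi_t)_{t\ge0}$.

The first condition covers linear and square-root impact. The second covers stationary liquidity, intraday patterns and their combinations.

A *strategy* is a trading rate $v$ that vanishes after some deterministic time. With $D$ given by (2), its expected cost is

$$\mathcal C(v)=E\int_0^\infty D_tv_t\,dt .$$

As in [3], the unaffected price is thought of as a martingale and is omitted. A *round trip* is a strategy with $\int_0^\infty v_t\,dt=0$ a.s. A *price manipulation* is a bounded round trip with $\mathcal C(v)<0$. To include a spread and temporary impact we also consider, for $c_1,c_2\ge0$,

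$$\mathcal C_{c_1,c_2}(v)=\mathcal C(v)+E\int_0^\infty\big(c_1|v_t|+c_2v_t^2\big)\,dt .$$

We call the model *invariant* if there is a possibly random function $f$, not depending on $t$, such that

$$\Phi_t(\cdot)=\gamma_t\,f(\cdot)\qquad P\otimes\mathrm{Leb}\text{-a.e.} \tag{3}$$

In an invariant model the cost is $\int f(G*y)\,y\,dt$, where $y=\gamma v$. A given normalized order flow $y$ thus costs the same in every state of liquidity.

**The linear power-law model.** For the execution problem we take

$$G(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},\quad \beta\in(0,1),\qquad \Phi_t(j)=p_tj,\quad\text{where }p\equiv1\text{ or }p=\gamma. \tag{4}$$

The choice $p\equiv1$ gives (1), and $p=\gamma$ gives the invariant linear model. Let $\mathcal A_T(x)$ be the set of all strategies on $[0,T]$ with absolutely convergent cost that close the position $x$. That is, $\int_0^T|v_t|\,dt<\infty$ and $x+\int_0^Tv_t\,dt=0$ a.s., and

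$$E\int_0^T\!\!\int_0^tG(t-s)\,p_t|v_t|\,\gamma_s|v_s|\,ds\,dt<\infty .$$

The *value function* and the *critical horizon* are

$$V_T(x)=\inf_{v\in\mathcal A_T(x)}\mathcal C(v),\qquad T^*=\sup\{T\ge0:\ \mathcal C(v)\ge0\text{ for all }v\in\mathcal A_T(0)\}.$$

**Remark 2.1.** Stochastic resilience can be modelled by replacing $G(t-s)$ with $G(\int_s^t\rho_r\,dr)$, where the process $\rho$ takes values in a compact subset of $(0,\infty)$. The time change $\int_0^\cdot\rho_r\,dr$ preserves bounded round trips and their costs $\mathcal C$, and it leads back to (2). The results on price manipulation therefore apply whenever the time-changed data satisfy their assumptions.

## 3 Main results

**Theorem 3.1 (Invariance).** *Let $G$ have long memory, and assume (C$_{\rm mod}$) and (C$_{\rm stat}$).*

*(i) If the model is not invariant, then it admits price manipulation. Moreover, for every $c_2\ge0$ there is a bounded round trip with $\mathcal C_{0,c_2}(v)<0$.*

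*(ii) If $G$ is completely monotone, then the model is free of price manipulation if and only if it is invariant.*

*(iii) Suppose that $\Phi_t=p_tf$ for a positive process $p$ and a deterministic unbounded function $f$, and that $p/\gamma$ is not constant in time. Then for all $c_1,c_2\ge0$ there is a bounded round trip with $\mathcal C_{c_1,c_2}(v)<0$.*

The next criterion needs neither stationarity nor long memory. For completely monotone $G$ and $n>0$, let $r_n$ be the resolvent, defined by $r_n+nG*r_n=nG$. It is known that $r_n\ge0$ and $\int_0^\infty r_n\le1$; see [9] and [14, Chapter 5].

**Proposition 3.2.** *Let $G$ be completely monotone, and let the processes $p$ and $\gamma$ take values in a compact subset of $(0,\infty)$. Put $\alpha=p/\gamma$. The model with $\Phi_t=p_tf$ is free of price manipulation for every continuous nondecreasing $f$ with $f(0)=0$ if and only if, for all $n>0$,*

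$$E_t\int_0^\infty r_n(s)\,\alpha_{t+s}\,ds\le\alpha_t\qquad P\otimes\mathrm{Leb}\text{-a.e.} \tag{5}$$

Together, the two results show that long memory is the exact dividing line.

**Corollary 3.3.** *Let $G$ be completely monotone. The following are equivalent.*

*(a) Model (1) is free of price manipulation for some $\gamma$ that satisfies (C$_{\rm mod}$) and (C$_{\rm stat}$) and is not constant in time.*

*(b) $\int_0^\infty G(t)\,dt<\infty$.*

We next determine how long it takes for manipulation to appear.

**Theorem 3.4 (Critical horizon).** *Consider (4) with $p\equiv1$ and $1/\gamma=1+\varepsilon\psi$. Assume that $\psi$ is $[-1,1]$-valued and not constant in time, that its law is invariant under the unit time shift, and that $E_s[(\psi_t-\psi_s)^2]\le L_\psi(t-s)$ for $s\le t$. Then there are $c,C,\varepsilon_0>0$ such that*

$$c\,\varepsilon^{-2/\beta}\le T^*\le C\,\varepsilon^{-2/\beta}\qquad\text{for all }\varepsilon\in(0,\varepsilon_0].$$

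For the execution problem we require no stationarity. Instead we assume the following.

**(C$_{\rm It\hat o}$)** We have $\log\gamma_t=\log\gamma_0+\int_0^tb_s\,ds+M_t$, where $\log\gamma_0$ and $b$ are bounded. The process $M$ is a local martingale with $M_0=0$ and bounded jumps, and $d\langle M\rangle_t\le L_M\,dt$ for a constant $L_M$.

This includes the price impact process of [3] in the Brownian case with bounded coefficients. It also allows jumps and an arbitrary filtration. The *marginal cost* of $v\in\mathcal A_T(x)$ is

$$\lambda_t=D_t+\gamma_t\,E_t\int_t^TG(s-t)\,p_sv_s\,ds,\qquad t\in[0,T). \tag{6}$$

**Theorem 3.5 (Optimal execution).** *Consider (4), assume (C$_{\rm It\hat o}$), and let $x\in\mathbb R$.*

*(i) We have $T^*>0$, and $T^*=\infty$ if $p=\gamma$. If $T>T^*$, then $V_T(x)=-\infty$.*

*(ii) If $0<T<T^*$, then there is an optimal strategy $v^*\in\mathcal A_T(x)$. It is unique up to $P\otimes\mathrm{Leb}$-null sets and satisfies*

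$$E\int_0^T(T-t)^\beta\,p_t\gamma_t\,(v_t^*)^2\,dt<\infty .$$

*(iii) If $0<T<T^*$, then $v^*$ is the only strategy in $\mathcal A_T(x)$ whose marginal cost agrees a.e. with a martingale $\lambda$ on $[0,T)$. Moreover, $V_T(x)=-\frac x2E[\lambda_0]$.*

**Remark 3.6.** (a) The proof first minimizes over the completion of $\mathcal A_T(x)$ in the natural energy norm, and then shows that the minimizer is an ordinary trading rate. Enlarging the class of strategies to this completion therefore gains nothing. This differs from exponential decay, where strategies of finite variation need not attain the infimum [3, 4].

(b) Part (iii) characterizes $v^*$ by a linear forward-backward equation; it does not give a closed formula. We make no claim about $T=T^*$, or about optimal execution with a nonlinear impact function.

## 4 Examples

**Example 4.1.** Take (1) with $G(t)=t^{-1/2}$. Let $\gamma$ be a positive nonconstant continuous intraday profile, or the exponential of a stationary Ornstein–Uhlenbeck process. By Theorem 3.1(iii) there is price manipulation for every spread and every level of temporary impact. For a Lipschitz profile, or for a stationary finite-state Markov chain $\psi$, Theorem 3.4 gives $T^*\asymp\varepsilon^{-4}$. Under exponential decay at rate $\rho$, by contrast, every smooth profile with $2\rho+\dot\gamma/\gamma>0$ excludes manipulation [3, 10].

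**Example 4.2.** Let $f(j)=\operatorname{sgn}(j)\sqrt{|j|}$, and let $\sigma$ and $\mathsf V$ denote price volatility and market volume. A natural dynamic version of the square-root law is

$$D_t=\sigma_t\,f\Big(\int_0^tG(t-s)\,\frac{dX_s}{\mathsf V_s}\Big).$$

For a power-law kernel, and under (C$_{\rm mod}$) and (C$_{\rm stat}$), this model is free of manipulation if and only if $\sigma\mathsf V$ is constant in time.

The consistent alternative is $D_t=\gamma_tf(J_t)$. There the impact of a short order of size $q$ is proportional to $\gamma_t^{3/2}\sqrt q$. Matching this with $\sigma_t\sqrt{q/\mathsf V_t}$ gives $\gamma_t\propto(\sigma_t^2/\mathsf V_t)^{1/3}$, which is the scaling of the illiquidity measure of Kyle and Obizhaeva [16]. They postulate the invariance of transaction costs as an empirical hypothesis. In model (2), its counterpart (3) follows from long memory and the absence of manipulation.

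## 5 Proofs of the results from Section 3

The letter $C$ denotes finite constants that may change from line to line.

### 5.1 Price manipulation

We begin with a stochastic version of the closing argument in [17].

**Lemma 5.1.** *Assume (C$_{\rm mod}$). Let $v$ be a strategy on $[0,\tau]$ such that $v$ or $\gamma v$ is bounded. If $\mathcal C_{2c_1,c_2}(v)<0$, then some bounded round trip $\tilde v$ satisfies $\mathcal C_{c_1,c_2}(\tilde v)<0$.*

*Proof.* If $\gamma v$ is bounded, then the costs of $v1_{\{|v|\le n\}}$ converge to those of $v$ by dominated convergence. We may therefore assume that $v$ is bounded.

Put $X=\int_0^\tau v_t\,dt$ and continue $v$ with the rate $-X/n$ on $(\tau,\tau+n]$. For $t$ in this interval, Minkowski's inequality gives

$$\|J_t\|_{L^2(P)}\le C\tau\,G(t-\tau)+C\,\bar G(n)/n .$$

The average of the right-hand side over the interval is at most $C\bar G(n)/n$, which tends to zero.

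By concavity, $\varpi(z)\le\varpi(r)(1+z/r)$ for every $r>0$. Hence $E|D_t|\le C\varpi(r)(1+\|J_t\|_{L^2(P)}/r)$. Letting $n\to\infty$ and then $r\to0$ shows that the additional impact cost tends to zero. The additional friction is at most $c_1E\int_0^\tau|v_t|\,dt+c_2E[X^2]/n$. The claim follows by taking $n$ large. ∎

**Lemma 5.2.** *Let $Z$ be a process with $\sup_tE|Z_t|<\infty$, and let $Z^N$ be its truncation to $[-N,N]$. Define $\eta$ by $\dot\eta=Z^N-\eta$ and $\eta_0=0$. Then $|\eta|\le N$ and $|\dot\eta|\le2N$. For $t_1<t_2$ we have*

$$\int_{t_1}^{t_2}Z_t\dot\eta_t\,dt\ge\int_{t_1}^{t_2}\dot\eta_t^2\,dt-\frac{N^2}2,\qquad \big|G*(\dot\eta1_{[t_1,t_2]})\big|\le N_0:=2N\big(\bar G(1)+G(1)\big). \tag{7}$$

*Suppose in addition that $Z$ is not constant in time and that its law is invariant under the unit shift. Then there are $N,L\in\mathbb N$ and $\sigma_0>0$ such that*

$$E\int_n^{n+L}\dot\eta_t^2\,dt\ge\sigma_0\qquad\text{for all integers }n\ge0. \tag{8}$$

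*Proof.* The bounds on $\eta$ and $\dot\eta$ are clear. They imply $(Z-Z^N)\dot\eta\ge0$, so that $Z\dot\eta\ge\dot\eta^2+\eta\dot\eta$. This gives the first inequality in (7). For the second, use $|\dot\eta|\le2N$ for lags below $1$. For the remaining lags use the second mean value theorem and $|\eta|\le N$.

To prove (8), choose $N$ and $L$ such that $E\min_{c}\int_0^L(Z^N_t-c)^2dt>0$. By shift invariance this number is the same for every interval $[n,n+L]$. Since $Z^N=\eta+\dot\eta$, the Cauchy–Schwarz inequality gives

$$\int_n^{n+L}(Z_t^N-\eta_n)^2\,dt\le(2+2L^2)\int_n^{n+L}\dot\eta_t^2\,dt .$$

This proves (8). ∎

**Proof of Theorem 3.1(i) and (iii).** Put $\Psi_t=\Phi_t/\gamma_t$ and $y=\gamma v$, so that $\mathcal C(v)=E\int\Psi_t(J_t)y_t\,dt$ and $J=G*y$. Let $K=\sup_tE[\Xi_t/\gamma_t+\gamma_t^{-1}+\gamma_t^{-2}]$, which is finite.

*Step 1: The strategy.* Suppose that $\Psi(j)=mZ$ for some $j\ne0$, a constant $m>0$ and a process $Z$ that is not constant in time. Take $N,L,\sigma_0,\eta$ from Lemma 5.2. For $n,k\in\mathbb N$ and $\delta>0$ set

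$$\tau=nkL,\qquad\tau_1=\tau-nL,\qquad\epsilon=\frac j{\bar G(\tau)},\qquad y=\epsilon1_{[0,\tau]}-\delta\dot\eta\,1_{[\tau_1,\tau]} .$$

By (7), $|J_t-\epsilon\bar G(t)|\le\delta N_0$ on $[0,\tau]$. Since $\bar G$ is concave, $\bar G(t)/\bar G(\tau)\in[1-1/k,1]$ on $[\tau_1,\tau]$. Hence

$$|J|\le|j|+\delta N_0\ \text{ on }[0,\tau],\qquad|J-j|\le r:=\frac{|j|}k+\delta N_0\ \text{ on }[\tau_1,\tau].$$

On $[\tau_1,\tau]$ we replace $\Psi_t(J_t)$ by $\Psi_t(j)=mZ_t$, at an error of at most $\varpi(r)\,\Xi_t/\gamma_t$. Then (7) and (8) give

$$\mathcal C(v)\le|\epsilon|\tau K\varpi(|j|+\delta N_0)-\delta m\Big(n\sigma_0-\frac{N^2}2\Big)+2\delta NK\varpi(r)\,nL .$$

We also have

$$E\int|v_t|\,dt\le K(|\epsilon|\tau+2N\delta nL),\qquad E\int v_t^2\,dt\le2K(\epsilon^2\tau+4N^2\delta^2nL).$$

Long memory means that $\epsilon\to0$ as $n\to\infty$. Therefore

$$\limsup_{n\to\infty}\frac{\mathcal C_{2c_1,c_2}(v)}{\delta n}\le-m\sigma_0+2NKL\big(\varpi(r)+2c_1+4Nc_2\delta\big). \tag{9}$$

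If $m\sigma_0>4NKLc_1$, then the right-hand side is negative for large $k$ and small $\delta$. In that case Lemma 5.1 yields a bounded round trip with $\mathcal C_{c_1,c_2}<0$.

*Step 2: Proof of (i).* Suppose that $\Psi(j)$ is constant in time for every rational $j$. The function $f(j)=\int_0^1\Psi_t(j)\,dt$ is a.s. continuous by (C$_{\rm mod}$), so (3) holds. If the model is not invariant, Step 1 therefore applies to some $j\neq0$, with $m=1$ and $c_1=0$.

*Step 3: Proof of (iii).* Choose a sign such that $\pm f$ is unbounded above, and put $Z=\pm p/\gamma$. The numbers $N,L,\sigma_0$ depend only on $Z$. Choose $j$ such that $m=\pm f(j)$ satisfies $m\sigma_0>4NKLc_1$, and apply Step 1. ∎

**Proof of Theorem 3.1(ii), Proposition 3.2 and Corollary 3.3.** The Laplace transform of $r_n$ is $n\hat G/(1+n\hat G)$, which tends to $1$ on $(0,\infty)$. So $(r_n)$ is an approximate identity.

Let $f$ be continuous and nondecreasing with $f(0)=0$, and let $F=\int_0^\cdot f$, which is convex and nonnegative. For $J=G*y$, the resolvent equation gives $r_n*y=n(J-r_n*J)$. Convexity and Jensen's inequality yield

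$$f(J)\,(r_n*y)\ge n\big(F(J)-F(r_n*J)\big)\ge n\big(F(J)-r_n*F(J)\big). \tag{10}$$

In an invariant model, $f$ has linear growth, and $y=\gamma v$ is a.s. square integrable for bounded $v$. The integral over $[0,T]$ of the right-hand side of (10) is nonnegative. Letting $n\to\infty$ gives $\int_0^Tf(J)y\,dt\ge0$ pathwise. Together with part (i), this proves Theorem 3.1(ii).

Assume (5). Multiply (10) by $\alpha$ and integrate with respect to $P\otimes\mathrm{Leb}$ over $\Omega\times[0,T]$. The right-hand side becomes

$$nE\int_0^TF(J_t)\Big(\alpha_t-E_t\int_0^{T-t}r_n(s)\alpha_{t+s}\,ds\Big)dt\ge0 .$$

Letting $n\to\infty$ gives $\mathcal C(v)\ge0$ for every bounded $v$.

Conversely, assume that there is no manipulation for any $f$. For Lipschitz $f$, Lemma 5.1 gives $\mathcal C(v)\ge0$ for all bounded strategies. Let $z\ge0$ be a bounded process on $[0,T]$ and take $y=n(z-r_n*z)$ on $[0,T]$. Then $J=r_n*z$, so

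$$0\le E\int_0^T\alpha f(J)(z-J)\,dt\le E\int_0^T\alpha\big(F(z)-F(r_n*z)\big)\,dt .$$

Letting $f$ approach the sign function, we get $E\int_0^T\alpha\,(r_n*z)\,dt\le E\int_0^T\alpha z\,dt$. Since $z$ and $T$ are arbitrary, (5) follows. This proves Proposition 3.2.

In Corollary 3.3, the implication (a)⇒(b) follows from Theorem 3.1(i). For the converse let $g(t)=2+\cos2\pi t$ and $1/\gamma_t=\alpha_t=\int_0^\infty G(s)g(t+s)\,ds$. This function is periodic and positive. It is not constant, because $G$ is a mixture of exponentials and hence $\int_0^\infty G(s)\cos2\pi s\,ds>0$. The resolvent equation gives

$$\alpha_t-\int_0^\infty r_n(s)\alpha_{t+s}\,ds=\frac1n\int_0^\infty r_n(s)g(t+s)\,ds\ge0,$$

so Proposition 3.2 applies. ∎

### 5.2 The linear model in logarithmic time

From now on we consider (4). Fix $T>0$ and a probability measure $Q\sim P$, and put

$$\kappa=\frac{1-\beta}2,\qquad\ell_s=Te^{-s},\qquad t(s)=T-\ell_s\qquad(s\ge0).$$

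In logarithmic time $s$, processes and $\sigma$-fields are evaluated at $t(s)$. To a strategy $v$ we associate $w=\ell^{(1+\beta)/2}\gamma v$ and $u=\ell^\kappa J$. Substitution gives

$$u=k*w,\qquad k(r)=\frac{e^{-\kappa r}(1-e^{-r})^{\beta-1}}{\Gamma(\beta)},\qquad J\gamma v\,dt=uw\,ds,\qquad v\,dt=\frac{\ell^\kappa w}\gamma\,ds . \tag{11}$$

The terminal time has moved to infinity, and the convolution structure is preserved.

By the beta integral, the Laplace transform of $k\in L^1(0,\infty)$ is $1/\varphi$, where $\varphi(z)=\Gamma(z+\kappa+\beta)/\Gamma(z+\kappa)$. The beta integral also gives $\Gamma(z+\beta)/\Gamma(z)=\frac z{\Gamma(1-\beta)}\int_0^\infty e^{-zr}(e^r-1)^{-\beta}dr$. Integrating by parts and shifting $z$ by $\kappa$, we obtain

$$\varphi(z)=\varphi(0)+\int_0^\infty(1-e^{-zr})\,\nu(r)\,dr,\qquad\nu(r)=\frac\beta{\Gamma(1-\beta)}\Big(2\sinh\frac r2\Big)^{-1-\beta},$$

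with $\varphi(0)>0$. In particular $\int_0^\infty r\,\nu(r)\,dr<\infty$, and for real $\omega$,

$$C^{-1}(1+|\omega|)^\beta\le\operatorname{Re}\varphi(i\omega)\le|\varphi(i\omega)|\le\varphi(0)+\int_0^\infty|1-e^{-i\omega r}|\,\nu(r)\,dr\le C(1+|\omega|)^\beta . \tag{12}$$

Write $\langle u,z\rangle=E^Q\int_0^\infty u_sz_s\,ds$, and let $\mathcal H$ be the corresponding Hilbert space of processes, with norm $\|\cdot\|$. We extend processes by zero to $s<0$ and denote the delay by $(S_ru)_s=u_{s-r}$. Let $\mathcal V\subset\mathcal H$ be the Hilbert space with norm

$$\|u\|_{\mathcal V}^2=\varphi(0)\|u\|^2+\frac12\int_0^\infty\|u-S_ru\|^2\nu(r)\,dr=E^Q\int_{\mathbb R}\operatorname{Re}\varphi(i\omega)\,|\hat u(\omega)|^2\,\frac{d\omega}{2\pi},$$

where $\hat u$ is the pathwise Fourier transform. For $u,z\in\mathcal V$ define

$$\mathcal E(u,z)=E^Q\int_{\mathbb R}\varphi(i\omega)\,\hat u\,\overline{\hat z}\,\frac{d\omega}{2\pi}=\varphi(0)\langle u,z\rangle+\lim_{\delta\downarrow0}\int_\delta^\infty\langle u-S_ru,z\rangle\,\nu(r)\,dr . \tag{13}$$

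The two expressions agree by (12) and dominated convergence. The form $\mathcal E$ is bounded on $\mathcal V$, and $\mathcal E(u,u)=\|u\|_{\mathcal V}^2$. Finally, let $\mathcal W$ be the set of processes $w$ with $\langle|w|,k*|w|\rangle<\infty$.

**Lemma 5.3.**

*(a) Convolution with $k$ is a bounded map from $\mathcal H$ to $\mathcal V$ with dense range.*

*(b) The set $\mathcal W$ is a vector space containing $\mathcal H$. If $w\in\mathcal W$ and $z\in\mathcal V$, then $k*w\in\mathcal V$ and $\langle w,z\rangle=\mathcal E(k*w,z)$, and the integral $\langle w,z\rangle$ converges absolutely.*

*(c) If $u\in\mathcal V$ and $|\mathcal E(u,z)+\mathcal E(z,u)|\le C\|z\|$ for all $z\in\mathcal V$, then $u=k*w$ for some $w\in\mathcal H$.*

*(d) If $\xi$ is a bounded process with $E^Q_s[(\xi_{s+r}-\xi_s)^2]\le g(r)$ for a deterministic function $g$, then*

$$\|\xi u\|_{\mathcal V}^2\le2\|\xi\|_\infty^2\|u\|_{\mathcal V}^2+\|u\|^2\int_0^\infty g(r)\nu(r)\,dr .$$

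*Proof.* (a) Boundedness follows from $\widehat{k*w}=\hat w/\varphi$ and (12). Let $z\in\mathcal V$ and $\varrho\in C_c^\infty(0,\infty)$. Then $z*\varrho=k*(z*\tilde\varrho)$, where $\tilde\varrho=\varphi(0)\varrho+\int_0^\infty(\varrho-S_r\varrho)\nu(r)\,dr$. The function $\tilde\varrho$ is integrable and vanishes on the negative half-line, so $z*\tilde\varrho\in\mathcal H$. Mollifications of this form converge to $z$ in $\mathcal V$.

(b) For $w\in\mathcal H$ the identity is Plancherel's theorem. For $w\in\mathcal W$ let $w^n=w1_{\{|w|\le n,\,s\le n\}}$. By dominated convergence,

$$\|k*(w^n-w^m)\|_{\mathcal V}^2\le\big\langle|w^n-w^m|,\,k*|w^n-w^m|\big\rangle\longrightarrow0 .$$

The same holds with $|w|$ in place of $w$. Hence $k*|w^n|\to k*|w|$ and $k*w^n\to k*w$ in $\mathcal V$. Since $|z|\in\mathcal V$, monotone convergence gives $\langle|w|,|z|\rangle<\infty$, and the identity passes to the limit. Taking $z=k*|w'|$ with $w'\in\mathcal W$ shows that $\mathcal W$ is a vector space.

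(c) The form $\mathcal E(u,z)+\mathcal E(z,u)$ is twice the inner product of $\mathcal V$. So there is $g\in\mathcal H$ with $\langle u,z\rangle_{\mathcal V}=\langle g,z\rangle$ for all $z\in\mathcal V$. Consider the bounded real bilinear form

$$\mathcal T(w,z)=E^Q\int_{\mathbb R}\frac{\operatorname{Re}\varphi(i\omega)}{\varphi(i\omega)}\,\hat w\,\overline{\hat z}\,\frac{d\omega}{2\pi}$$

on $\mathcal H$. The real part of its symbol is $(\operatorname{Re}\varphi)^2/|\varphi|^2$, which is bounded away from zero by (12). The Lax–Milgram theorem yields $w\in\mathcal H$ with $\mathcal T(w,\cdot)=\langle g,\cdot\rangle$. For $z\in\mathcal V$ we have $\mathcal T(w,z)=\langle k*w,z\rangle_{\mathcal V}$. Hence $u=k*w$.

(d) Write $\xi u-S_r(\xi u)=\xi(u-S_ru)+(\xi-S_r\xi)S_ru$. Because $u$ is adapted, the last term has squared norm at most $g(r)\|u\|^2$. ∎

### 5.3 Proof of Theorem 3.4

Let $\varepsilon\le1/2$ and $\alpha=1+\varepsilon\psi$.

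*Lower bound.* Take $Q=P$. Lemma 5.3(d) applies to $\psi$ with $g(r)=\min(4,L_\psi Tr)$. Since $\nu(r)\le Cr^{-1-\beta}$, we obtain $\|\psi u\|_{\mathcal V}\le C(1+T^{\beta/2})\|u\|_{\mathcal V}$. If $v\in\mathcal A_T(0)$, then $w\in\mathcal W$, and

$$\mathcal C(v)=\mathcal E(u,\alpha u)\ge\big(1-C\varepsilon(1+T^{\beta/2})\big)\|u\|_{\mathcal V}^2$$

with $C$ independent of $T$ and $\varepsilon$. This gives $T^*\ge c\,\varepsilon^{-2/\beta}$ for small $\varepsilon$.

*Upper bound.* Let $\dot\eta=\psi-\eta$ and $\eta_0=0$. If $\eta$ is restarted from zero at time $n-m$, then $\int_n^{n+1}\dot\eta_t^2\,dt$ changes by at most $4e^{-m}$, and the modified integrals form a stationary sequence in $n\ge m$. By Birkhoff's theorem, $\tau^{-1}\int_0^\tau\dot\eta_t^2\,dt$ therefore converges a.s. and boundedly to some random variable $\Sigma$. The proof of (8), with $N=1$, shows that $E[\Sigma]>0$.

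We have $\alpha\dot\eta=\dot\eta+\varepsilon\eta\dot\eta+\varepsilon\dot\eta^2$, and $\eta$ is bounded. Hence every function $g$ of bounded variation on $[0,1]$ satisfies

$$\int_0^\tau g(t/\tau)\,\alpha_t\dot\eta_t\,dt=\varepsilon\tau\Big(\Sigma\int_0^1g+o(1)\Big)+O(1). \tag{14}$$

Here $o(1)$ refers to $L^2(P)$ as $\tau\to\infty$, and both error terms are uniform in $\varepsilon$.

Let $\chi=1_{[0,1/2)}-1_{[1/2,1]}$ and $h=G*\chi$. The function $h$ is bounded and of bounded variation on $[0,2]$. The number $h_0=\int_0^1\chi h$ is positive by (11) and Lemma 5.3(b). Put $K=2/E[\Sigma]$, fix $\Lambda>0$, and set

$$\tau=(\Lambda/\varepsilon^2)^{1/\beta},\qquad\delta=\frac{K\tau^{-\beta}}\varepsilon=\frac{K\varepsilon}\Lambda,\qquad y_t=\chi(t/\tau)\big(\tau^{-\beta}-\delta\dot\eta_t\big),\qquad v=\alpha y .$$

By (7), $|J_t-h(t/\tau)|\le2N_0\delta$ for all $t$. Expand $\mathcal C(v)=E\int_0^\tau\alpha Jy\,dt$ and apply (14) with $g=\chi h$. Since $\delta\varepsilon\tau=K\tau^{1-\beta}$ and $\delta^2\tau=K^2\tau^{1-\beta}/\Lambda$, we get

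$$\mathcal C(v)\le\tau^{1-\beta}\Big(h_0-Kh_0E[\Sigma]+\frac{8N_0K^2}\Lambda+o(1)\Big)\qquad\text{as }\varepsilon\to0 .$$

For large fixed $\Lambda$, the bracket is eventually below $-h_0/2$.

Because $\int_0^1\chi=0$, formula (14) with $g=\chi$ shows that $X=\int_0^\tau v_t\,dt$ is $o(\tau^{1-\beta})$ in $L^2(P)$. Closing this position at a constant rate on $(\tau,2\tau]$ costs at most $C\,E[|X|+X^2\tau^{\beta-1}]=o(\tau^{1-\beta})$. For small $\varepsilon$ we have thus found a price manipulation on $[0,2\tau]$, and so $T^*\le2\Lambda^{1/\beta}\varepsilon^{-2/\beta}$. ∎

### 5.4 Proof of Theorem 3.5

*Step 1: A change of measure.* Let $i\in\mathbb R$. In Itô's formula for $\gamma^i$, the second-order and jump terms in $d\gamma^i/\gamma^i_-$ form an increasing process dominated by $C[M]$. Its compensator therefore has a bounded density. It follows that

$$\gamma_t^i=\gamma_0^i\,\Pi_t^{(i)}\exp\Big(\int_0^tb_r^{(i)}dr\Big),$$

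where $b^{(i)}$ is bounded and $\Pi^{(i)}>0$ is the stochastic exponential of a martingale whose predictable quadratic variation has a bounded density. By Gronwall's lemma, $\Pi^{(i)}$ is a true martingale.

In particular $p/\gamma=\Pi A$, where $\Pi$ is a positive martingale with $\Pi_0=1$, and $A$ and $1/A$ are bounded and uniformly Lipschitz on compact intervals. If $p=\gamma$, then $\Pi=A=1$. Let $dQ=\Pi_T\,dP$. Under both $P$ and $Q$, the decomposition above and Bayes' formula give, on any fixed compact interval,

$$e^{-C_i(t'-t)}\le E_t\big[(\gamma_{t'}/\gamma_t)^i\big]\le e^{C_i(t'-t)},\qquad t\le t'. \tag{15}$$

By (11), the set $\mathcal A_T(x)$ corresponds to those $w\in\mathcal W$ for which $\int_0^\infty\ell^\kappa w/\gamma\,ds=-x$. By (15), we have $\ell^\kappa/\gamma\in\mathcal H$, and bounded strategies have $w\in\mathcal H$. Lemma 5.3(b) and (d) give

$$\mathcal C(v)=\langle w,Au\rangle=\tfrac12\mathcal B(u,u),\qquad\text{where }\mathcal B(u,z)=\mathcal E(u,Az)+\mathcal E(z,Au).$$

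The form $\mathcal B$ is symmetric and bounded on $\mathcal V$.

*Step 2: Two estimates and the proof of (i).* In logarithmic time, $|A_{s+r}-A_s|\le CTe^{-s}r$. Moreover,

$$\langle u-S_ru,Au\rangle=\tfrac12E^Q\!\int_0^\infty\! A_s(u_s-u_{s-r})^2ds+\tfrac12E^Q\!\int_0^\infty\!(A_s-A_{s+r})u_s^2\,ds,$$

$$\langle z-S_rz,Au\rangle-\langle Az-S_r(Az),u\rangle=-E^Q\!\int_0^\infty\! z_s(A_{s+r}-A_s)u_{s+r}\,ds .$$

Inserting these identities into (13) yields, for some $c>0$,

$$\tfrac12\mathcal B(u,u)\ge c\|u\|_{\mathcal V}^2-CT\,E^Q\!\int_0^\infty\! e^{-s}u_s^2\,ds,\qquad|\mathcal E(z,Au)-\mathcal E(Az,u)|\le C\|z\|\|u\| . \tag{16}$$

The constants can be chosen uniformly in $T\le1$. Since $\|u\|_{\mathcal V}^2\ge\varphi(0)\|u\|^2$, costs are nonnegative for small $T$. Hence $T^*>0$.

If $p=\gamma$, then $\mathcal C(v)=\|u\|_{\mathcal V}^2$ for every $T$, so $T^*=\infty$. If $T>T^*$, we may add arbitrarily large multiples of a round trip with negative cost to any strategy. This gives $V_T(x)=-\infty$.

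From now on let $T<T^*$.

*Step 3: Coercivity.* We claim that, for some $c>0$,

$$\mathcal C(v)\ge c\|u\|_{\mathcal V}^2\qquad\text{for all }v\in\mathcal A_T(0). \tag{17}$$

This is clear if $p=\gamma$, so let $p\equiv1$. The idea is that the deviation left behind at time $T$ can be exploited by a second round trip. Choose $T<T_1<T_2<T^*$ and put $I=[T_1,T_2]$.

Euler's integral for the hypergeometric function gives

$$\int_0^1\frac{z^{-\beta}(1-z)^{\beta-1}}{z+a}\,dz=\frac\pi{\sin\pi\beta}\,a^{-\beta}(1+a)^{\beta-1},\qquad a>0 .$$

By Fubini's theorem, the deviation that remains at time $t>T$ is therefore

$$J_t=\frac{\sin\pi\beta}\pi\,(t-T)^\beta\int_0^\infty\frac{u_s\,\ell_s^\kappa}{t-T+\ell_s}\,ds . \tag{18}$$

Let $Ru$ be the restriction of the right-hand side to $I$, minus its mean over $I$. Then $R$ is a bounded deterministic operator from $L^2(0,\infty)$ to $L^2(I)$.

The operator $R$ is injective. Indeed, (18) is analytic in $t>T$ and tends to zero as $t\to\infty$. If it is constant on $I$, it vanishes identically, and uniqueness for the Stieltjes transform gives $u=0$.

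Let $\mathcal V_0$ be the deterministic counterpart of $\mathcal V$. By (12) it is a closed subspace of $H^{\beta/2}(\mathbb R)$, so it embeds compactly into $L^2(e^{-s}ds)$. For every $\delta>0$ there is then $C_\delta$ with

$$\int_0^\infty e^{-s}u_s^2\,ds\le\delta\|u\|_{\mathcal V_0}^2+C_\delta\|Ru\|_{L^2(I)}^2,\qquad u\in\mathcal V_0. \tag{19}$$

Otherwise, a normalized sequence of counterexamples would have a nonzero weak limit point in the kernel of $R$. We apply (19) path by path and insert it into (16). This gives

$$c\|u\|_{\mathcal V}^2\le\mathcal C(v)+C\,E^Q\|Ru\|_{L^2(I)}^2 . \tag{20}$$

Now let $v'=-\delta\,(Ru)/\gamma_T$ on $I$ and $v'=0$ elsewhere. This is an $\mathcal F_T$-measurable round trip. Put

$$\Theta=E\big[\gamma_T^{-1}\|Ru\|_{L^2(I)}^2\big]=E^Q\big[A_T\|Ru\|_{L^2(I)}^2\big]<\infty .$$

By (15) and Young's inequality, the cost of $|v'|$ alone is at most $C\delta^2\Theta$. The cross term between $v$ and $v'$ equals $-\delta\Theta$. It converges absolutely, by (18) applied to $|v|$. Hence $v+v'\in\mathcal A_{T_2}(0)$, and

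$$0\le\mathcal C(v+v')\le\mathcal C(v)-\delta\Theta+C\delta^2\Theta .$$

For small $\delta$ we obtain $\Theta\le C\,\mathcal C(v)$. Together with (20), this proves (17).

*Step 4: Martingales.* Let $\mathcal M$ be the space of all $m\in\mathcal H$ for which $\mu=\gamma m/\ell^\kappa$ agrees a.e. with a $Q$-martingale on $[0,\infty)$. We use the version of $m$ given by this martingale, and we prove two facts.

**(M1)** *We have $\mathcal M\subset\mathcal V$, and $|\mathcal E(z,m)|\le C\|z\|\|m\|$ for $z\in\mathcal V$ and $m\in\mathcal M$.*

Put $\xi=1-\gamma_{s+r}/\gamma_s$. By (15), $|E_s^Q\xi|+E_s^Q\xi^2\le Cr$. The martingale property reads

$$E_s^Q[m_{s+r}]=e^{-\kappa r}m_s+m_sE_s^Q[\xi]+E_s^Q\big[\xi(m_{s+r}-m_s)\big].$$

For $z\in\mathcal H$ it follows that

$$|\langle z-S_rz,m\rangle|\le C\|z\|\big(r\|m\|+\sqrt r\,\|m-S_rm\|\big).$$

For $z=m$ the left-hand side equals $\frac12\|m-S_rm\|^2$. Hence $\|m-S_rm\|\le C\sqrt r\,\|m\|$, and so $m\in\mathcal V$. Inserting this bound gives $|\langle z-S_rz,m\rangle|\le Cr\|z\|\|m\|$. Now (13) proves (M1).

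**(M2)** *A process $m\in\mathcal H$ belongs to $\mathcal M$ if and only if $\langle w,m\rangle=0$ for all round trips $w\in\mathcal H$.*

Write $\zeta=\ell^\kappa w/\gamma$. Then $wm=\mu\zeta$, and round trips are characterized by $\int_0^\infty\zeta_s\,ds=0$.

Assume the orthogonality. For a bounded process $\zeta^0$ supported in $[0,n]$, test with $\zeta=\zeta^0-(\int\zeta^0)1_{(n,n+1]}$. This gives $\mu_s=E_s^Q\int_n^{n+1}\mu_r\,dr$ a.e. on $[0,n]$. The right-continuous versions of these martingales are consistent in $n$, so $m\in\mathcal M$.

Conversely, let $m\in\mathcal M$ and let $w\in\mathcal H$ be a round trip. For $a\ge0$ and all $s\ge 0$, condition on the earlier of the times $a$ and $s$ and use (15). This gives

$$E^Q|\mu_a\zeta_s|\le Ce^{-\kappa(s-a)}\|m_a\|_{L^2(Q)}\|w_s\|_{L^2(Q)} .$$

Whenever $m_a\in L^2(Q)$, we therefore have

$$\Big|E^Q\!\int_0^a\!\mu_s\zeta_s\,ds\Big|=\Big|E^Q\Big[\mu_a\!\int_0^a\!\zeta_s\,ds\Big]\Big|=\Big|E^Q\Big[\mu_a\!\int_a^\infty\!\zeta_s\,ds\Big]\Big|\le C\|m_a\|_{L^2(Q)}\|w\| .$$

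Since $m\in\mathcal H$, the right-hand side tends to zero along a sequence $a\to\infty$. This proves (M2).

*Step 5: Regularity.* For $u\in\mathcal V$, the Riesz representation theorem gives $m[u]\in\mathcal H$ such that $\mathcal B(u,k*w')=\langle w',m[u]\rangle$ for all $w'\in\mathcal H$. We show that

$$m[u]\in\mathcal M\quad\Longrightarrow\quad u\in k*\mathcal H . \tag{21}$$

By (M1) and Lemma 5.3(b), we have $\mathcal B(u,z)=\mathcal E(z,m[u])$ for $z\in k*\mathcal H$. By density this holds for all $z\in\mathcal V$. Hence $|\mathcal B(u,z)|\le C\|z\|$.

Replace $z$ by $z/A$, which lies in $\mathcal V$ by Lemma 5.3(d). The second estimate in (16) gives

$$\big|\mathcal B(u,z/A)-\mathcal E(u,z)-\mathcal E(z,u)\big|\le C\|z\|\|u\| .$$

Lemma 5.3(c) now proves (21).

*Step 6: Proof of (ii).* Let $\mathcal K$ be the closure in $\mathcal V$ of the set of all $u$ generated by strategies in $\mathcal A_T(x)$. This affine space is nonempty, because $v\equiv-x/T$ is admissible. By (17), $\mathcal B$ is coercive on its direction space. So $\mathcal B(u,u)$ has a unique minimizer $u^*\in\mathcal K$.

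The first-order condition and (M2) give $m[u^*]\in\mathcal M$. By (21), $u^*=k*w^*$ for some $w^*\in\mathcal H$. Let $v^*$ be the corresponding strategy.

We check that $v^*$ closes the position. For a bounded random variable $Y$, the process $m^Y=\ell^\kappa E_s^Q[Y]/\gamma$ belongs to $\mathcal M\subset\mathcal V$. Lemma 5.3(b) gives

$$\mathcal E(k*w,m^Y)=\langle w,m^Y\rangle=E^Q\Big[Y\int_0^Tv_t\,dt\Big],\qquad w\in\mathcal W .$$

Thus the continuous functional $\mathcal E(\cdot,m^Y)$ equals $-xE^Q[Y]$ on all of $\mathcal K$. Since $Y$ is arbitrary, $\int_0^Tv_t^*\,dt=-x$ a.s. Hence $v^*$ belongs to $\mathcal A_T(x)$ and is optimal.

Uniqueness follows from that of $u^*$, because convolution with $G$ is injective on $L^1(0,T)$. The integrability statement in (ii) is equivalent to $w^*\in\mathcal H$.

*Step 7: Proof of (iii).* Let $v\in\mathcal A_T(x)$ have marginal cost $\lambda$, and put $\mu=\gamma\,m[u]/\ell^\kappa$. For every bounded strategy $v'$ on $[0,T]$, Fubini's theorem gives

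$$E\int_0^T\lambda_tv_t'\,dt=\mathcal B(u,k*w')=\langle w',m[u]\rangle=E\int_0^T\Pi_t\mu_tv_t'\,dt .$$

So $\lambda=\Pi\mu$ a.e. Consequently, $\lambda$ agrees a.e. with a $P$-martingale if and only if $m[u]\in\mathcal M$. By Step 6 this holds for $v^*$.

Suppose that it holds for $v$. By (21) and injectivity, $w\in\mathcal H$. Then (M2) gives

$$2\,\mathcal C(v-v^*)=\big\langle w-w^*,\,m[u]-m[u^*]\big\rangle=0,$$

and (17) implies $v=v^*$.

Finally, let $w^0$ correspond to the constant rate $-x/T$, and let $\lambda$ be the marginal cost of $v^*$. Applying (M2) to $w^*-w^0$, we obtain

$$2V_T(x)=\langle w^*,m[u^*]\rangle=\langle w^0,m[u^*]\rangle=-\frac xT\,E\int_0^T\lambda_t\,dt=-x\,E[\lambda_0].$$

This completes the proof. ∎
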